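\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Vab}{V_{\mathbb{P}^1,\vec{p}}(a,b)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Parabolic bundles and Hankel determinants]{Cox rings of moduli of quasi-parabolic bundles and block Hankel determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cox ring of the moduli of $\SL_m(\C)$ bundles on a marked projective line with a line or a hyperplane chosen at each marked point. Manon showed that for generic markings this ring is Koszul, Gorenstein, and generated by conformal blocks of level one. We give a short proof which works for every choice of distinct points. The level one blocks are minors of a block Hankel matrix, their leading monomials are read off from paths in a graph, and a count shows that they form a SAGBI basis. The argument uses no degeneration of the curve, no factorization theorem, and no Pieri rule.
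\end{abstract}

\maketitle

\tableofcontents

\noindent
Keywords: conformal blocks, SAGBI basis, Koszul algebra, invariant theory

\section{Introduction}

A quick way to understand the ring of $\SL_m(\C)$ invariants of a collection of vectors is to replace each determinant by its diagonal term. Products of these terms are as numerous as the dimension of the ring allows, so the determinants generate, and their relations are governed by relations among monomials (see \cite[Chapter 11]{St}). In this paper we apply the same method to a ring of conformal blocks.

Fix $m\geq 2$ and distinct points $\vec p=(p_1,\dots,p_n)$ of $\PP^1$, where $n=a+b\geq 1$. Consider the stack of rank $m$ bundles on $\PP^1$ with trivialized determinant, a hyperplane in the fiber at each of $a$ marked points, and a line in the fiber at each of the other $b$. Its Picard group is freely generated by the determinant of cohomology $\mathcal L$ and one tautological line bundle for each point \cite{LS}. The exponent $K$ of $\mathcal L$ in a line bundle is called its \emph{level}. The Cox ring $\Vab$ is the sum of the spaces of sections of all line bundles, and we grade it by level. The summands are the spaces of $\fsl_m$ conformal blocks whose weights are multiples of $\omega_1$ and $\omega_{m-1}$ \cite{P,LS}. We prove the following theorem.

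\begin{theorem}\label{main}
For every arrangement $\vec p$ of distinct points, the algebra $\Vab$ is Koszul and Gorenstein, and a basis of the conformal blocks with $K=1$ is a minimal generating set. For a suitable basis, the ideal of relations has a quadratic Gr\"obner basis with square-free leading terms.
\end{theorem}

Here Koszul means that the residue field $\C$ has a linear free resolution over the algebra. For generic $\vec p$, the first sentence of Theorem \ref{main} and the quadratic generation of the ideal are the main theorem of Manon \cite{M2}. His proof moves the curve to a chain of three-pointed lines, and degenerates the algebra further using the multiplicative form of the factorization rules from \cite{M1}. He then computes the three-point algebras with the classical and level $K$ Pieri rules, glues them by toric fiber products, and obtains the Gorenstein property from the interior points of a cone of interlacing patterns.

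For $m=2$, determinantal generators were found by Castravet and Tevelev \cite{CT}, and even-sized ones by Sturmfels and Velasco \cite{SV}. Sturmfels and Xu \cite{SX} showed that the former are a SAGBI basis when the points are chosen suitably over a valued field, with the toric algebras of Buczy\'nska and Wi\'sniewski \cite{BW} as limits. Our plan of comparing a count of leading monomials with a dimension is theirs. For any $m$ and generic points labelled by the vector representation, Rim\'anyi and Varchenko \cite{RV} span the conformal blocks by products of explicit level one blocks. With full flags, where level one no longer generates in general, Moon and Yoo \cite{MY} proved finite generation, and Fei \cite{F} has recently obtained Gorenstein toric degenerations from theta bases.

\subsection{Method and outline}

In Section \ref{flows} we attach monomials to the flows on a graph, count them, and find their relations. In Section \ref{blocks} we realize $\Vab$ inside a polynomial ring, and use $\fsl_2$ to bound its Hilbert function by the number of flows. In Section \ref{structure} we exhibit determinants whose leading monomials attain this bound. The Gorenstein property then follows from unique factorization.

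Two standard facts about conformal blocks are used: their description by uniformization, and the independence of their dimension from the distinct points $\vec p$. They are stated in Section \ref{model}. No result of \cite{M1} or \cite{M2} is used.

Several steps have known models. The tail swaps in Section \ref{flows} are the swap relations of \cite{Su,M2}, and are also familiar from flow polytopes \cite{DKK}. The bijection in Lemma \ref{reduced} is a form of Stanley's transfer map \cite{Sta}. Proposition \ref{polymodel} is a variant of \cite[Proposition 4.1]{B}. The inequalities in Proposition \ref{bound} are those of the level $K$ Pieri rule \cite{GW,M2}, and our derivation of them was suggested by the tensor product rule for crystals \cite{Ka}. SAGBI bases of minors of Hankel and block Toeplitz matrices appear in the work of Conca \cite{Co} and of Sottile and Sturmfels \cite{SS}.

\section{An affine semigroup algebra of flows}\label{flows}

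This section is purely combinatorial. We construct the toric algebra to which $\Vab$ will degenerate. We fix an integer $0\leq d<m$, and refer to \cite{St} for background on Gr\"obner bases.

\subsection{Paths and their labels}

Let $\Gamma$ be the directed graph on the vertices $(r,j)\in\Z/m\Z\times\{0,\dots,n\}$ in which each $(r,j)$ with $j\geq1$ receives a \emph{straight} edge from $(r,j-1)$ and a \emph{turning} edge from $(r-1,j-1)$. Write $\tau_j$ for the turning edge entering $(0,j)$, and $\sigma_j$ for the straight edge leaving $(0,j)$. The graph $\hat\Gamma$ is obtained by adding, for $1\leq j<n$, a \emph{shortcut} from $(m-1,j-1)$ to $(0,j+1)$, parallel to $\tau_j\sigma_j$.

In either graph, a \emph{path} is a directed path from $(0,0)$ to $(d,n)$. A \emph{$K$-flow} assigns non-negative integers to the edges so that outflow minus inflow is $K$ at $(0,0)$, $-K$ at $(d,n)$, and $0$ elsewhere. The graphs are acyclic, so the $K$-flows are exactly the sums of $K$ paths. Let $N_K$ be the number of $K$-flows on $\Gamma$.

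Number the vertex $(r,j)$, $0\leq r<m$, by $v=r+mj$. The edges of $\hat\Gamma$ then fall into three kinds, which we label using variables $y_1,\dots,y_{mn}$:
\begin{equation}\label{edges}
\begin{array}{lll}
\text{straight edges} & v\to v+m, & \text{label } 1,\\
\text{diagonal edges} & v\to v+m+1, & \text{label } y_{v+1},\\
\text{the edges }\tau_j & mj-1\to mj, & \text{label } y_{mn}.
\end{array}
\end{equation}
The diagonal edges are the shortcuts and the turning edges other than the $\tau_j$. They carry the labels $y_1,\dots,y_{mn-1}$, once each. The \emph{label} $y^\phi$ of a flow $\phi$ is the product of the edge labels, each raised to the value of $\phi$ on that edge.

\begin{definition}
A flow on $\hat\Gamma$ is \emph{reduced} if, for each $1\leq j<n$, it vanishes on at least one of $\tau_j$ and $\sigma_j$.
\end{definition}

\begin{lemma}\label{reduced}
There are $N_K$ reduced $K$-flows on $\hat\Gamma$, and their labels are distinct.
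\end{lemma}

\begin{proof}
Rerouting each shortcut through $\tau_j\sigma_j$ turns a reduced flow into a flow $\psi$ on $\Gamma$. The inverse map moves $\min(\psi(\tau_j),\psi(\sigma_j))$ units from these two edges to the shortcut.

The label of a reduced $K$-flow $\phi$ gives its values on the diagonal edges, and hence on $\sigma_0$. Once $\phi(\sigma_{j-1})$ is known, the flow condition at $(0,j)$ gives $\phi(\tau_j)-\phi(\sigma_j)$, where $\phi(\sigma_n)$ is read as $0$. One of these two numbers is zero, so both are known. This determines $\phi$ on every edge which is not straight, and the flow conditions determine the rest.
\end{proof}

\subsection{Swap relations}

Let $S$ be the polynomial ring with a variable $X_\pi$ for each path $\pi$ in $\hat\Gamma$, and let $J$ be the kernel of the map $S\to\C[y,t]$, $X_\pi\mapsto y^\pi t$. Different paths may have the same label, so $J$ may contain linear forms. If two paths pass through a common vertex, we can swap their tails there. This preserves their sum, and so gives a binomial in $J$.

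\begin{proposition}\label{grobner}
The ideal $J$ has an initial ideal generated by square-free monomials of degree at most $2$.
\end{proposition}

\begin{proof}
Order the edges leaving each vertex in any way, and put $X_\pi<X_{\pi'}$ if $\pi$ takes the earlier edge where the two paths first separate. Let the \emph{cost} of $X_\pi$ be $\sum_{\tau_j\in\pi}(n-j)$. Order monomials by degree, then by total cost, and then reverse lexicographically. Call a monomial \emph{good} if no square-free monomial of degree at most $2$ in $\ini(J)$ divides it. The good monomials include the monomials outside $\ini(J)$, which are a basis of $S/J$. So it suffices to show that a good monomial
\[
M=X_{\pi_1}\cdots X_{\pi_K},\qquad X_{\pi_1}\leq\dots\leq X_{\pi_K},
\]
is determined by its image $y^\phi t^K$, where $\phi=\sum\pi_i$.

First, $\phi$ is reduced. If some $\pi_i$ contains $\tau_j\sigma_j$, replace these edges by a straight edge followed by $\tau_{j+1}$. This keeps the label and lowers the cost, so $X_{\pi_i}\in\ini(J)$. If $\tau_j$ and $\sigma_j$ lie on different paths $\pi_i$ and $\pi_l$, swap tails at $(0,j)$ and then make the same replacement. This shows that $X_{\pi_i}X_{\pi_l}\in\ini(J)$. Both cases are excluded, so by Lemma \ref{reduced} the image of $M$ determines $\phi$.

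Second, $\pi_1$ always leaves a vertex by the earliest edge on which $\phi$ is positive. Otherwise some $\pi_i\neq\pi_1$ leaves that vertex by an earlier edge. Swapping tails there keeps the total cost and produces a variable smaller than $X_{\pi_1}$, so $X_{\pi_1}X_{\pi_i}\in\ini(J)$. Thus $\phi$ determines $\pi_1$, and we finish by induction on $K$.
\end{proof}

\section{Conformal blocks as polynomials}\label{blocks}

We now describe $\Vab$ by differential equations, and show that its level $K$ part has dimension at most $N_K$. Choose a coordinate $z$ on $\PP^1$ for which all the $p_j$ lie in $\C$. From now on $d$ is the residue of $b$ modulo $m$.

\subsection{The polynomial model}\label{model}

Let $A=\C[x_{rj}:1\leq r\leq m,\ 1\leq j\leq n]$. The Lie algebra $\fsl_m[z]$ acts on $A$ by derivations, through $E_{rs}z^l\mapsto\sum_jp_j^l\,x_{rj}\,\partial/\partial x_{sj}$, where the $E_{rs}$ are the matrix units. Extend the first index to all positive integers by the rule $x_{i+m,j}=p_jx_{ij}$. Then $E_{21},\dots,E_{m,m-1},E_{1m}z$ act as
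\begin{equation}
D_r=\sum_{j=1}^nx_{r+1,j}\frac{\partial}{\partial x_{rj}},\qquad 1\leq r\leq m.
\end{equation}
Put $\delta_r=1$ if $r\equiv d \pmod m$, and $\delta_r=0$ otherwise. With the convention $\omega_0=0$, a monomial $x^\alpha$ has $\fsl_m$-weight $K\omega_d$ exactly when
\begin{equation}\label{weight}
\sum_j(\alpha_{rj}-\alpha_{r+1,j})=K\delta_r\qquad\text{for }1\leq r<m.
\end{equation}

\begin{definition}
Let $W_K$ be the space of $f\in A$ of weight $K\omega_d$ such that $D_r^{K\delta_r+1}f=0$ for $1\leq r\leq m$. Let $W=\bigoplus_{K\geq0}W_Kt^K\subset A[t]$.
\end{definition}

Let $\mathcal M_d$ be the stack of rank $m$ bundles with determinant $\mathcal O(d\cdot\infty)$ and a hyperplane at every $p_j$. Let $\mathcal Q_d$ be the affine Grassmannian of bundles with this determinant and a compatible trivialization away from $\infty$. Let $H_K$ be the irreducible integrable $\hat{\fsl}_m$-module of level $K$ and highest weight $K\omega_d$, with highest weight vector $v_K$. We use the following standard results.

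\begin{enumerate}
\item[(U)] $\mathcal M_d$ is the quotient of $\mathcal Q_d\times(\PP^{m-1})^n$ by $\SL_m(\C[z])$, and the sections of a line bundle are the $\fsl_m[z]$-invariant sections of its pullback. By the Borel--Weil theorem of Kumar and Mathieu, $H^0(\mathcal Q_d,\mathcal L^K)$ is $H_K^*$ for $K\geq0$ and zero for $K<0$. Pairing with $v_K$ is evaluation at the base point of $\mathcal Q_d$. See \cite[\S\S3, 7, 9]{BL}, and \cite{P,LS} for the flags.
\item[(C)] The level $K$ part of $\Vab$ is the sum of the spaces of conformal blocks of level $K$ \cite{P,LS}. The dimension of each of these is independent of the distinct points $\vec p$ \cite{TUY}.
\end{enumerate}

\begin{proposition}\label{polymodel}
$W$ is a subalgebra of $A[t]$, isomorphic to $\Vab$ as a graded algebra. Each $W_K$ is killed by $E_{12},\dots,E_{m-1,m}$.
\end{proposition}

\begin{proof}
We first turn the lines into hyperplanes by Hecke modifications. At each of the $b$ points where a bundle $\mathcal E$ carries a line, allow sections to have a simple pole along that line. This gives a bundle $\mathcal E'\supset\mathcal E$ of degree $b$. At each such point the image of $\mathcal E_{p_j}$ is a hyperplane in $\mathcal E'_{p_j}$, and these hyperplanes recover $\mathcal E$ and its lines. After a twist by a power of $\mathcal O(\infty)$, this identifies our stack with $\mathcal M_d$. The modifications change $\mathcal L$ by tautological bundles, and the twist does not change it, so the level is preserved.

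The Cox ring of $(\PP^{m-1})^n$ is $A$. By (U), the level $K$ part of $\Vab$ is therefore $\Hom_{\fsl_m[z]}(H_K,A)$. The map $\varphi\mapsto\varphi(v_K)t^K$ is multiplicative, because it is restriction to the fiber over the base point.

It remains to see that $\varphi\mapsto\varphi(v_K)$ is a bijection onto $W_K$. The elements $E_{21},\dots,E_{m,m-1},E_{1m}z$ are the Chevalley generators $F_1,\dots,F_m$ of the negative part $\hat{\mathfrak n}_-$ of $\hat{\fsl}_m$. As an $\hat{\mathfrak n}_-$-module, $H_K$ is generated by $v_K$ with defining relations $F_r^{K\delta_r+1}v_K=0$ \cite[Corollary 10.4]{Kac}. So $W_K$ is identified with the space of maps $H_K\to A$ which commute with $\hat{\mathfrak n}_-$ and with the diagonal matrices in $\fsl_m$. A map of locally finite $\fsl_m$-modules which commutes with a Borel subalgebra commutes with $\fsl_m$. Hence these maps commute with $\fsl_m+\hat{\mathfrak n}_-=\fsl_m[z]$. The last assertion holds because the $E_{r,r+1}$ kill $v_K$.
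\end{proof}

\subsection{A bound on the dimension}

We need two facts about $\fsl_2$. The polynomials of degree at most $e$ in a variable $w$ form an $\fsl_2$-module, in which the raising operator is $d/dw$ and $w^i$ has weight $e-2i$. In any finite-dimensional module, the $N$-th power of the raising operator is injective on the vectors of weight $-N$.

\begin{proposition}\label{bound}
$\dim W_K\leq N_K$.
\end{proposition}

\begin{proof}
By (C) we may assume that the $p_j$ are algebraically independent over $\Q$. Call $x^\alpha$ a \emph{flow monomial} if some $K$-flow on $\Gamma$ has the value $\alpha_{rj}$ on the turning edge entering $(r,j)$, for all $r,j$. The first index of $\alpha$ is read modulo $m$. We show that every non-zero $f\in W_K\cap\Q(p)[x]$ involves a flow monomial. This suffices, since $W_K$ is defined over $\Q(p)$ and there are at most $N_K$ flow monomials.

Clear denominators, so that $f$ lies in the polynomial ring $\Q[p,x]$. Order Laurent monomials lexicographically by the exponents of
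\[
p_1^{-1},x_{11},\dots,x_{m1},\quad p_2^{-1},x_{12},\dots,x_{m2},\quad\dots,\quad p_n^{-1},x_{1n},\dots,x_{mn}.
\]
Let $p^\nu x^\alpha$ be the leading monomial of $f$. Put $\alpha_{rk}$ on the turning edge entering $(r,k)$, and on the straight edge entering $(r,k)$ put
\begin{equation}
s_{rk}=K\delta_r+\sum_{j>k}\alpha_{r+1,j}-\sum_{j\geq k}\alpha_{rj}.
\end{equation}
The inflow at $(r,k)$ for $k>0$ and the outflow at $(r,k)$ for $k<n$ both equal $K\delta_r+\sum_{j>k}(\alpha_{r+1,j}-\alpha_{rj})$. For $k=n$ this is $K\delta_r$. For $k=0$ it is $0$ if $r<m$ and $K$ if $r=m$, by \eqref{weight}. So we have a $K$-flow provided that every $s_{rk}\geq0$.

Fix $r$ and $k$, and set $w_j=x_{rj}/x_{r+1,j}$. We have $w_j>1$ in our order, also for $r=m$, where $w_j=p_j^{-1}x_{mj}/x_{1j}$. So the monomials in $w$ are ordered lexicographically with $w_1>\dots>w_n$. Each monomial of $\Q[p,x]$ is uniquely $\mu w^\beta$, where $\mu$ is a monomial free of $x_{r1},\dots,x_{rn}$. Moreover
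\[
D_r(\mu w^\beta)=\mu\,\partial(w^\beta),\qquad\text{where }\partial=\sum_j\partial/\partial w_j.
\]
Collect the terms of $f$ having the same $\mu$ and the same $|\beta|$ as the leading one, and write their sum as $\mu g(w)$. Then $g$ is homogeneous and killed by $\partial^{K\delta_r+1}$. Its leading monomial is $\prod_jw_j^{\alpha_{rj}}$. Since $\mu g$ is a polynomial, $g$ has degree at most $\alpha_{rj}+\alpha_{r+1,j}$ in $w_j$.

Take the leading coefficient of $g$ in $w_1$, then in $w_2$, and so on through $w_{k-1}$. The result is a non-zero polynomial $h(w_k,\dots,w_n)$ which is still killed by $\partial^{K\delta_r+1}$. It is homogeneous of degree $\sum_{j\geq k}\alpha_{rj}$, and has degree $\alpha_{rk}$ in $w_k$. Thus $h$ lies in the tensor product of the $\fsl_2$-modules above with $e_k=\alpha_{rk}$ and $e_j=\alpha_{rj}+\alpha_{r+1,j}$ for $j>k$. There the raising operator is $\partial$, and $h$ has weight
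\[
\sum_{j\geq k}(e_j-2\alpha_{rj})=s_{rk}-K\delta_r.
\]
If $s_{rk}<0$, this weight is $-N$ with $N\geq K\delta_r+1$. Then $\partial^Nh\neq0$, a contradiction.
\end{proof}

\section{Structure of the Cox ring}\label{structure}

We return to arbitrary distinct points $\vec p$. We show that the label of each path is the leading monomial of a determinant in $W_1$, and deduce Theorem \ref{main}.

\subsection{Block Hankel determinants}

For $i\geq1$ put $y_i=\sum_jx_{ij}$, so that $y_{r+mc}=\sum_jp_j^c\,x_{rj}$. Since the $p_j$ are distinct, the Vandermonde determinant shows that $y_1,\dots,y_{mn}$ is a basis of the linear forms in $A$. Order the monomials in these variables by the sum of their indices, counted with multiplicity. Break ties lexicographically, with $y_{mn}>\dots>y_1$.

For a set $C\subset\{0,\dots,n-1\}$ of size $k\equiv d\pmod m$, define
\begin{equation}
\Delta_C=\det\,(y_{i+mc})_{1\leq i\leq k,\ c\in C},\qquad \Delta_\emptyset=1.
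\end{equation}

\begin{lemma}\label{minors}
Each $\Delta_C$ lies in $W_1$. For every path $\pi$ in $\hat\Gamma$, some $\Delta_C$ has leading term $\pm y^\pi$.
\end{lemma}

\begin{proof}
The weight of $\Delta_C$ is $\omega_d$ because $k\equiv d$. The derivation $D_r$ sends row $i$ of the infinite matrix $Y=(y_{i+mc})_{i\geq1,\,c\geq0}$ to row $i+1$ if $i\equiv r$, and kills it otherwise. Replacing row $i$ of $\Delta_C$ by row $i+1$ repeats a row unless $i=k$. So $D_r\Delta_C=0$ unless $r\equiv d$ and $k>0$. In that case $D_r\Delta_C$ is the minor on the rows $1,\dots,k-1,k+1$, and $D_r$ kills this minor because $k\pm1\not\equiv r$. Hence $\Delta_C\in W_1$.

Follow $\pi$ through $Y$, starting from position $(i,c)=(1,0)$. Step right for a straight edge, right and down for a diagonal edge, and down for an edge $\tau_j$. By \eqref{edges}, the entry we occupy at the vertex $v$ is $y_{v+1}$. The last vertex is $mn+d$, so we finish at a position $(k+1,n-q)$ with $k=qm+d$ and $q\geq 0$. Let the diagonal steps start from $(i_1,c_1),\dots,(i_l,c_l)$, so that
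\[
i_1<\dots<i_l\leq k,\qquad c_1<\dots<c_l<n-q.
\]
Every other row $i\leq k$ is left by some $\tau_j$, so its index is a multiple of $m$. Write these rows as $me$ for $e\in T\subset\{1,\dots,q\}$. Then $y^\pi=y_{mn}^{|T|}\prod_sy_{i_s+mc_s}$. We take
\[
C=\{c_1,\dots,c_l\}\cup\{n-e:e\in T\},
\]
which has $k$ elements.

All products in the expansion of $\Delta_C$ have the same sum of indices. An entry $y_i$ with $i>mn$ is a combination of variables of smaller index. We may therefore replace such entries by $0$, provided that the resulting determinant is non-zero. The entries in the columns $c_s$ have index at most $k+m(n-q-1)<mn$. The column $n-e$ contains $y_{mn}$ exactly once, in row $me$. So no power of $y_{mn}$ higher than $y_{mn}^{|T|}$ occurs, and the coefficient of this power is $\pm\det(y_{i_s+mc_{s'}})_{1\leq s,s'\leq l}$. In this last matrix the indices increase strictly along rows and columns. Its largest variable occurs only in the bottom right corner, so by induction its determinant has the diagonal as leading term. Thus the leading term of $\Delta_C$ is $\pm y^\pi$.
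\end{proof}

For each path $\pi$, choose $\Delta_\pi=\pm\Delta_C$ with leading term $y^\pi$.

\subsection{Generators and relations}

\begin{proposition}\label{koszul}
The algebra $W$ is generated by the elements $\Delta_\pi t$. It has a presentation by a quadratic Gr\"obner basis with square-free leading terms, and it is Koszul and Cohen--Macaulay.
\end{proposition}

\begin{proof}
The label of any $K$-flow on $\hat\Gamma$ is the leading monomial of a product of $K$ of the $\Delta_\pi$. By Lemma \ref{reduced} there are at least $N_K$ such labels, and by Proposition \ref{bound} we have $\dim W_K\leq N_K$. Polynomials with distinct leading monomials are linearly independent. So these products span $W_K$, and
\begin{equation}\label{hilbert}
\dim W_K=N_K=\dim\,(S/J)_K.
\end{equation}
In other words, the $\Delta_\pi t$ are a SAGBI basis of $W$.

The rest is the usual lifting argument \cite{CHV}, \cite[Chapter 11]{St}. Write $W=S/I$ using $X_\pi\mapsto\Delta_\pi t$. Choose a positive integer weight vector $u$ on the $y_i$ which selects the leading term of each of the finitely many $\Delta_\pi$, and give $X_\pi$ the weight of $y^\pi$. Taking the top weight part of a relation shows that $\ini_u(I)\subset J$, and \eqref{hilbert} forces equality.

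Refining $u$ by the order of Proposition \ref{grobner}, we see that $I$ has an initial ideal generated by variables and square-free quadratic monomials. Discard those variables. The remaining ones map to a basis of $W_1t$, and their relations have the required Gr\"obner basis. An algebra with a quadratic Gr\"obner basis is Koszul \cite[Chapter 4]{PP}.

A homogeneous toric ideal with a square-free initial ideal defines a normal ring \cite[Proposition 13.15]{St}. So $S/J$ is Cohen--Macaulay by Hochster's theorem \cite[Theorem 6.3.5]{BH}. The ring $S/I$ has the same dimension as $S/\ini_u(I)$, and its Betti numbers over $S$ are no larger. Hence it is Cohen--Macaulay too.
\end{proof}

\subsection{The Gorenstein property}

A theorem of Murthy says that a Cohen--Macaulay unique factorization domain which is a quotient of a Gorenstein ring is Gorenstein (\cite{Mu}, \cite[Corollary 3.3.19]{BH}). So only the following lemma is missing. The argument for $d=0$ is the one that \cite[Lemma 1.1]{F} uses for three full flags.

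\begin{lemma}\label{ufd}
$W$ is a unique factorization domain.
\end{lemma}

\begin{proof}
For a locally nilpotent derivation $D$ of $A$ and $f\neq0$, let $\deg_Df$ be the degree in $s$ of $\exp(sD)f$. This is additive on products, so $\ker D$ contains all factors of its non-zero elements. Let $R\subset A$ be the common kernel of the $E_{r,r+1}$ and of the $D_r$ with $r\not\equiv d$. These derivations are locally nilpotent, so $R$ inherits unique factorization from $A$. By Proposition \ref{polymodel}, $R$ contains every $W_K$.

Suppose $d\neq0$. The ring $R$ is spanned by weight vectors. Each is a highest weight vector for $\fsl_m$ killed by the $D_r$ with $r\neq d$. So it has weight $K\omega_d$ for some $K\geq0$, and is killed by $D_d^{K+1}$. Thus $R=\bigoplus_KW_K\cong W$.

Suppose $d=0$. Then $R=A^{\SL_m(\C)}$ and $W_K=\{f\in R:D_m^{K+1}f=0\}$. The ring $W/tW=\bigoplus_K W_K/W_{K-1}$ is a domain because $\deg_{D_m}$ is additive, and $W[t^{-1}]=R[t,t^{-1}]$. We conclude by Nagata's criterion: a Noetherian domain is factorial if it becomes so after inverting a prime element.
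\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{polymodel} we may replace $\Vab$ by $W$. Proposition \ref{koszul} gives the Gr\"obner basis and the Koszul property. It also shows that $W$ is generated over $\C$ in level one, so any basis of that level is a minimal generating set. The Gorenstein property follows from Proposition \ref{koszul}, Lemma \ref{ufd}, and Murthy's theorem.
\end{proof}

\begin{example}
Let $m=2$, $n=4$, and $d=0$. The generators are $t$ times the top-justified minors of sizes $0$, $2$, and $4$ of
\[
\begin{pmatrix}
y_1&y_3&y_5&y_7\\
y_2&y_4&y_6&y_8\\
y_3&y_5&y_7&y_9\\
y_4&y_6&y_8&y_{10}
\end{pmatrix}.
\]
The points $\vec p$ enter only through the expressions for $y_9$ and $y_{10}$ in terms of $y_1,\dots,y_8$. They do not affect the leading monomials, which are
\[
1,\quad y_1y_4,\quad y_1y_6,\quad y_3y_6,\quad y_1y_8,\quad y_3y_8,\quad y_5y_8,\quad y_1y_5y_8^2.
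\]
The relations $(y_1y_6)(y_3y_8)=(y_3y_6)(y_1y_8)$ and $1\cdot(y_1y_5y_8^2)=(y_1y_8)(y_5y_8)$ lift to two quadrics which present the Cox ring.
\end{example}

\end{document}
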